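# Sharp dimension bounds for grid embeddings of Borel graphs of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn and Yu proved that a Borel graph of asymptotic growth rate $\rho\ge1$ has a Borel contraction into the shift graph of $\mathbb Z^n$ that shrinks large distances $r$ to no less than $r^{1-\varepsilon}$, with $n$ about $10^7\rho\,\varepsilon^{-2}\log(1/\varepsilon)$. We show that $n=\lfloor 2(\rho-1)/\varepsilon\rfloor+3$ suffices. This is always within $1$ of the optimum, and it is optimal when $(\rho-1)/\varepsilon$ is an integer. More precisely, for every $n>2\rho$ we obtain the compression exponent $(n-2\rho)/(n-2)$, which is best possible for every even $n$. For integer $\rho$, the least dimension that guarantees a coarse embedding is exactly $2\rho+1$. For general $\rho$ it is either $2\lfloor\rho\rfloor+1$, as the Menger–Nöbeling theorem suggests, or $\lfloor2\rho\rfloor+1$, as the Mañé theorem suggests. We prove that neither formula holds for all $\rho$.

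**Contents.** 1. Introduction and main results. 2. Padded decompositions and the Local Lemma. 3. Random cocycles. 4. Realizing cocycles. 5. Coarse embeddings. 6. Lower bounds. 7. Saving one dimension.

## 1. Introduction and main results

### 1.1. Graphs of polynomial growth

This paper determines how many dimensions a grid needs in order to accommodate all graphs of a given growth rate. For a graph $G$ with vertex set $V$, we write $d$ for the graph metric, with $d=\infty$ between components. Closed balls and closed neighborhoods of sets are denoted by $B(\cdot,r)$. The norm $\|\cdot\|$ is always the supremum norm. The **growth function** and the **asymptotic growth rate** of $G$ are
$$\gamma_G(r)=\sup_{x\in V}|B(x,r)|,\qquad \rho_{\rm as}(G)=\limsup_{r\to\infty}\frac{\log\gamma_G(r)}{\log(r+1)}.$$
The graph has **polynomial growth** if $\rho_{\rm as}(G)<\infty$. It is **Borel** if $V$ is a standard Borel space and adjacency is a Borel relation. Every countable graph is Borel.

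A **contraction** is a $1$-Lipschitz map. A map is a **coarse embedding** if the distance between the images of two points at distance $r$ lies between two finite functions of $r$ that tend to infinity. The group $\mathbb Z^n$ acts on $2^{\mathbb Z^n}$ by $(z\cdot c)(w)=c(w+z)$, and $\mathsf{Free}(2^{\mathbb Z^n})$ is the set of points with trivial stabilizer. On this set we put $\mathrm{dist}_\infty(c,z\cdot c)=\|z\|$, with distance $\infty$ between orbits. Each orbit is a copy of $(\mathbb Z^n,\|\cdot\|)$.

Krauthgamer and Lee [KL07] showed that every connected graph of polynomial growth has an injective contraction into some $\mathbb Z^n$. Papasoglu [Pap21] asked for a coarse embedding, and Bernshteyn and Yu found one, even in the Borel setting.

**Theorem 1.1** (Bernshteyn–Yu [BY25, Theorems 1.6 and 5.7]). *Let $b\ge1$ and $0<\varepsilon<1/2$, and let $G$ be a Borel graph with $\gamma_G(r)\le r^b$ for all large $r$. For $n=\lceil10^7b\,\varepsilon^{-2}\log(1/\varepsilon)\rceil$, there is a Borel contraction $f\colon V\to\mathsf{Free}(2^{\mathbb Z^n})$ such that $\mathrm{dist}_\infty(f(u),f(v))\ge d(u,v)^{1-\varepsilon}$ whenever $d(u,v)$ is large.*

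To our knowledge, this bound has not been improved. The sequel [BY24] uses it as a black box to study injective maps. Grebík, Marks, Rozhoň, and Shinko [GMRS26] extend its corollary on hyperfiniteness to faster growth.

### 1.2. Informal summary of the main contributions

**(A)** We lower the dimension in Theorem 1.1 to about $2(\rho-1)/\varepsilon$, keeping the same target space and the same Borel conclusion.

**(B)** We prove a lower bound that differs from the new upper bound by at most $1$. In particular, the dimension must depend on $\varepsilon$ when $\rho>1$. This contrasts with the version of Assouad's theorem for doubling spaces due to Naor and Neiman [NN12].

**(C)** When any coarse embedding is allowed, two natural formulas compete for the optimal dimension. We disprove both, and find the optimal dimension for all $\rho$ outside a subinterval of length less than $1/2$ in each unit interval.

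### 1.3. Mapping graphs of polynomial growth to grids

In the next statement, $o(1)$ tends to $0$ uniformly as $d(u,v)\to\infty$. The lower bound includes the assertion that distinct components are sent to distinct orbits.

**Theorem 1.2.** *Let $\rho\ge1$, let $n>2\rho$ be an integer, and put $\alpha=\frac{n-2\rho}{n-2}$. Every Borel graph $G$ with $\rho_{\rm as}(G)\le\rho$ has a Borel map $f\colon V\to\mathsf{Free}(2^{\mathbb Z^n})$ such that*
$$d(u,v)\ \ge\ \mathrm{dist}_\infty(f(u),f(v))\ \ge\ d(u,v)^{\alpha-o(1)}.$$
*If the upper bound is relaxed to $\max\{d(u,v),O_G(1)\}$, then $f$ can be chosen injective.*

For even $n$, the exponent cannot be raised and the term $o(1)$ cannot be removed.

**Theorem 1.3.** *For every $\rho\ge1$ and every integer $k\ge1$, there is a connected graph $G$ with $\rho_{\rm as}(G)\le\rho$ and the following property. For each Lipschitz map $f\colon V\to\mathbb R^{2k}$ there are vertices $u_i,v_i$ with $d(u_i,v_i)\to\infty$ and*
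$$\|f(u_i)-f(v_i)\|=\begin{cases}O(1)&\text{if }k\le\rho,\\ o\big(d(u_i,v_i)^{(k-\rho)/(k-1)}\big)&\text{if }k>\rho.\end{cases}$$

For $0<\varepsilon<1$, let $\mathsf N(\rho,\varepsilon)$ be the least $n$ such that every Borel graph with $\rho_{\rm as}\le\rho$ satisfies the conclusion of Theorem 1.1.

**Corollary 1.4.** *For $\rho\ge1$ and $\nu=(\rho-1)/\varepsilon$, we have $2\lfloor\nu\rfloor+3\le\mathsf N(\rho,\varepsilon)\le\lfloor2\nu\rfloor+3$. The same bounds hold for connected graphs and contractions into $\mathbb Z^n$.*

*Proof.* If $n>2\nu+2$, then $n>2\rho$ and $\alpha=1-2(\rho-1)/(n-2)>1-\varepsilon$, so Theorem 1.2 applies. For the lower bound, use Theorem 1.3 with $k=\lfloor\nu\rfloor+1$. If $k>\rho$, then $(k-\rho)/(k-1)\le1-\varepsilon$. ∎

| Requirement | $n$ that suffices | $n$ that is needed |
|---|---|---|
| compression $r^{1-\varepsilon}$ | $\lfloor2(\rho-1)/\varepsilon\rfloor+3$ | $2\lfloor(\rho-1)/\varepsilon\rfloor+3$ |
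| any coarse embedding | $\lfloor2\rho\rfloor+1$ | $2\lfloor\rho\rfloor+1$ |

### 1.4. Further results: the least dimension of a coarse embedding

Let $\mathsf N(\rho)$ be the least $n$ such that every connected graph with $\rho_{\rm as}\le\rho$ coarsely embeds into $\mathbb Z^n$. Such graphs have asymptotic dimension at most $\lfloor\rho\rfloor$ [Pap21], so the Menger–Nöbeling theorem suggests that $\mathsf N(\rho)=2\lfloor\rho\rfloor+1$. The theorems of Mañé and Hunt–Kaloshin on sets of finite box dimension (see [HK99]) suggest $\lfloor2\rho\rfloor+1$ instead. Both guesses are false.

**Theorem 1.5.** *Let $\rho\ge1$ and $k=\lfloor\rho\rfloor+1$. Then $\mathsf N(\rho)\in\{2k-1,2k\}$. Moreover:*

*(a) if $\rho<k-\frac12+\frac1{4k-2}$, then $\mathsf N(\rho)=2k-1$;*

*(b) if $\rho>k-\frac1{4k^2+1}$, then $\mathsf N(\rho)=2k$.*

The first assertion follows from Theorems 1.2 and 1.3. As an example, $\mathsf N(\rho)=3$ on $[1,5/3)$ and $\mathsf N(\rho)=4$ on $(33/17,2)$. For each integer $k\ge2$, the optimal dimension is $2k$ for the class of graphs with $\rho_{\rm as}<k$, and $2k+1$ for the class with $\rho_{\rm as}\le k$.

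Three points remain open.

- We do not locate the jump of $\mathsf N$ between the ranges (a) and (b).
- For $\rho\ge k-\frac12$, the embeddings in (a) are constructed for connected graphs only, and we do not prove a Borel version.
- For odd $n$, we only show that the best exponent lies between $\frac{n-2\rho}{n-2}$ and $\frac{n+1-2\rho}{n-1}$. The same parity gap appears in Matoušek's bounds for finite metric spaces [Mat90].

### 1.5. A road map

*Random cocycles* (§3). Like [KL07, NN12, BY25], we use random bump functions at many scales. Here all scales share the same $n$ coordinates, so a large scale could undo the work of a small one. To prevent this, we spread the binary digits of each random coefficient over disjoint bands. A small set then sees very few digits of the larger scales and can be protected against all their values. This lets us treat the scales in increasing order, which keeps the construction Borel. The variables are fixed by conditional expectations along a padded decomposition, a method from distributed computing [GHK18].

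*Realizing cocycles* (§4). Working with cocycles is an idea from [BY25]. We round a real cocycle using a toast-like family of finite sets; compare [CJMST23, MU17, Slu23]. We then encode it in the shift without an extra dimension. The encoding follows the use of weakly wandering sets to build finite generators [Tse15].

*Coarse embeddings* (§5). The proof of Theorem 1.2 is a first moment count, as in [Mat90, HK99]. Connectedness makes nets in graphs small, which improves the usual exponent $1-2\rho/n$ to $\alpha$.

*Lower bounds* (§6). Theorem 1.3 adapts Matoušek's use of the van Kampen–Flores theorem [Mat90]. For Theorem 1.5(b), we force two interlaced Sierpiński-type carpets to collide, by an argument in the spirit of Newhouse's gap lemma [New79].

*Saving one dimension* (§7). We remetrize the graph so that a suitable map to $\mathbb R^{k-1}$ becomes Lipschitz light; see [CK13, Dav21] for this notion and its link to Nagata dimension. We then alternate random spreading with general position. Thick embeddings of complexes [GG12] are a precedent at a single scale.

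## 2. Padded decompositions and the Local Lemma

We use the following two results.

**Theorem 2.1** (Borel padded decomposition theorem II [BY25, Theorem 3.17]). *Let $0<\varepsilon\le1/2$, $b\ge1$, and $r\ge(12000b/\varepsilon)^{4/\varepsilon}$. Let $G$ be a Borel graph with $\gamma_G(s)\le s^b$ for all $s\ge r$. Then there are $\lceil6b/\varepsilon\rceil$ Borel partitions of $V$ into sets of diameter at most $r^{1+\varepsilon}$ such that every ball of radius $r$ lies in a member of one of them.*

We call the partitions **layers** and their members **clusters**. Clusters from different layers are regarded as distinct.

**Theorem 2.2** (Lovász Local Lemma [AS16, Chapter 5]). *Consider finitely many events, each determined by some variables from an independent family. Suppose each has probability at most $p$ and shares variables with at most $D$ others. If $ep(D+1)<1$, then some outcome avoids them all.*

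A Borel graph of bounded degree has a Borel proper coloring with finitely many colors and a Borel maximal independent set [KST99, §4]. The constructions in §§3–5 only quantify over countable sets and make choices from finite sets, with ties broken by a fixed Borel linear order. They are therefore Borel by the Luzin–Novikov theorem [Kec95, Theorem 18.10].

## 3. Random cocycles

### 3.1. Tests

A **cocycle** on $G$ assigns a vector $\delta(x,y)$ to each pair of vertices in the same component, so that $\delta(x,y)+\delta(y,z)=\delta(x,z)$. Fix integers $n,M\ge1$, and put
$$R_j=2^{j^4},\qquad \Lambda=\{(2^a-2^b)e_1: a,b\ge0\text{ integers}\}\subset\mathbb Z^n.$$
Note that $2^{O(j^3)}=R_j^{o(1)}$, and $R_{j+c}=R_j^{1+o(1)}$ for each fixed $c$. The set $\Lambda$ contains $0$ and has $O(\log^2r)$ points of norm at most $r$. Its nonzero points are needed only for Lemma 4.3.

A **$j$-test** is a tuple $\tau=(x_0,\dots,x_M;t)$ with $t\in\{1,\dots,R_j\}$ and
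$$R_{j+1}<d(x_a,x_b)\le3R_{j+2}\qquad\text{for }a\ne b.$$
Its **root** is $x_0$. A cocycle $\delta$ **fails** $\tau$ if $\delta(x_0,x_a)$ is within distance $t$ of $\Lambda$ for every $1\le a\le M$.

**Proposition 3.1.** *Let $G$ be a Borel graph of polynomial growth. There are $j_0$ and numbers $\Gamma_j=R_j^{o(1)}$, depending only on $G,n,M$, with the following property. Given Borel weights $\omega_j(\tau)\ge0$ on the $j$-tests, there is a Borel $\mathbb R^n$-valued cocycle $\delta$ such that:*

*(i) $\|\delta(x,y)\|\le d(x,y)/4$, and $\|\delta(x,y)\|=o(d(x,y))$ uniformly;*

*(ii) for all $j\ge j_0$ and $x\in V$,*
$$\sum_{\substack{\tau:\ x_0=x,\\ \delta\text{ fails }\tau}}\omega_j(\tau)\ \le\ \Gamma_j\sum_{\tau:\ x_0\in B(x,R_{j+7})}\omega_j(\tau)\,(t/R_j)^{nM}.$$

The rest of this section is the proof. We take $j_0$ large enough for all the estimates below.

### 3.2. One digit per band

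For $i\ge j_0$, apply Theorem 2.1 with $b=\rho_{\rm as}(G)+1$, $\varepsilon=1/i$, and $r=R_i$. This gives $m_i=O(i)$ layers of **level $i$** clusters. They have diameter at most $R_{i+1}$, and every ball of radius $R_i$ lies in one of them.

Put $w_i=R_i/i^4$. For each level $i$ cluster $C$ and each integer $0\le l<(i-1)^4$, introduce a variable $\xi_{C,l}\in\{0,1\}^n$. Define
$$\theta_{C,l}(x)=\min\Big\{1,\max\Big\{0,\frac{d(x,V\setminus C)}{w_i}-l\Big\}\Big\},\qquad \psi_C=\sum_l2^l\theta_{C,l}\,\xi_{C,l}.$$
Let $\psi_i$ be the sum of $\psi_C$ over all level $i$ clusters. When we speak of probability, the variables are independent and uniform. Only finitely many are involved in each calculation. These functions have three properties.

**(P1)** The function $\psi_C$ vanishes outside $C$. If $B(x,R_i)\subseteq C$, then $\theta_{C,l}(x)=1$ for all $l$, so $\psi_C(x)$ is uniform on $\{0,\dots,R_{i-1}-1\}^n$.

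**(P2)** The function $\psi_i$ is bounded by $m_iR_{i-1}$ and is $2^{-i^3/2}$-Lipschitz. Indeed, $\sum_l|\theta_{C,l}(x)-\theta_{C,l}(y)|\le d(x,y)/w_i$, and at most $2m_i$ clusters contain $x$ or $y$. So the Lipschitz constant is at most $2m_iR_{i-1}/w_i\le2^{-i^3/2}$.

**(P3)** If $d(x,y)\le w_i$, then $\psi_i(y)-\psi_i(x)$ takes at most $2^{4nm_i}$ values as the variables vary. Indeed, for each $C$, at most two indices $l$ have $\theta_{C,l}(x)\ne\theta_{C,l}(y)$.

By (P2), for any values of the variables, the formula
$$\delta(x,y)=\sum_{i\ge j_0}\big(\psi_i(y)-\psi_i(x)\big)$$
defines a cocycle satisfying (i).

### 3.3. Events that involve only low levels

Let $\tau$ be a $j$-test and let $1\le a\le M$. By (P2), the levels $i>j^{3/2}$ contribute at most $1$ in norm to $\delta(x_0,x_a)$. For $i\ge j+3$ we have $w_i\ge3R_{j+2}$. So by (P3), the total contribution of the levels $j+3\le i\le j^{3/2}$ ranges over a set $S_{\tau,a}$ of size $2^{O(j^3)}$. Put
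$$Z_{\tau,a}=\{\lambda-s:\ \lambda\in\Lambda,\ \|\lambda\|\le R_{j+3},\ s\in S_{\tau,a}\}.$$
This set has size at most $R_j^{o(1)}$ and does not depend on the values of the variables.

Let $A_\tau$ be the event that, for every $1\le a\le M$, the vector
$$\sum_{j_0\le i\le j+2}\big(\psi_i(x_a)-\psi_i(x_0)\big)\tag{3.1}$$
is within distance $t+1$ of $Z_{\tau,a}$. If $\delta$ fails $\tau$, then $A_\tau$ holds. The event $A_\tau$ depends only on variables of clusters that have level at most $j+2$ and contain one of $x_0,\dots,x_M$.

For $1\le a\le M$, choose a level $j$ cluster $C_a\supseteq B(x_a,R_j)$. It contains no other point of the test. Condition on all variables except those of $C_1,\dots,C_M$. By (P1), the $M$ vectors (3.1) become independent, and each is uniform on a translate of $\{0,\dots,R_{j-1}-1\}^n$. Consequently, for any values of the variables of levels below $j$,
$$\Pr[A_\tau]\le\prod_{a=1}^M|Z_{\tau,a}|\Big(\frac{2t+3}{R_{j-1}}\Big)^n\le R_j^{o(1)}(t/R_j)^{nM}.\tag{3.2}$$

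### 3.4. Fixing the variables

We fix the level $i$ variables at stage $i$, for $i=j_0,j_0+1,\dots$. At any moment, and for any finite $U\subseteq V$, let
$$\Phi_j(U)=\sum_{\tau:\ x_0\in U}\omega_j(\tau)\Pr[A_\tau\mid\text{the values fixed so far}].$$

Stage $i$ has $m_{i+3}$ rounds, one for each layer of level $i+3$. Assign each level $i$ cluster $C$ to a level $i+3$ cluster $C'\supseteq B(C,3R_{i+2})$, using the first layer in which one exists. There is such a layer because $R_{i+1}+3R_{i+2}\le R_{i+3}$. The **block** of $C'$ is the finite set of variables of the clusters assigned to $C'$.

Suppose $\tau$ is a $j$-test with $j\le i$, and $A_\tau$ involves a variable in the block of $C'$. Then the root of $\tau$ lies in $C'$. Thus $\Phi_j(C')$ involves no other block from the same layer.

In the round for a given layer, we fix all its blocks simultaneously. If the block of $C'$ is chosen at random, the expected new value of $\Phi_j(C')$ is its old value. By Markov's inequality, some choice multiplies $\Phi_j(C')$ by at most $4$ for each of the at most three indices $j\ge j_0$ with $i-2\le j\le i$. Take the first such choice. Summing over the clusters that meet a ball gives, for these $j$,
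$$\Phi_j^{\rm new}(B(x,r))\le4\,\Phi_j^{\rm old}(B(x,r+R_{i+4})).$$

Now fix $j$. At the start of stage $j$, the bound (3.2) holds. At the end of stage $j+2$, the event $A_\tau$ is decided for every $j$-test $\tau$. In between there are $O(j)$ rounds. They cost a factor $4^{O(j)}=R_j^{o(1)}$ and increase the radius by $O(j)R_{j+6}\le R_{j+7}$. This proves (ii), and with it Proposition 3.1. ∎

## 4. Realizing cocycles

Throughout this section, $G$ is a Borel graph of polynomial growth.

### 4.1. Rounding

A set **separates** $x$ and $y$ if it contains exactly one of them.

**Lemma 4.1.** *There is a Borel family of finite vertex sets, called pieces, each contained in a component and labeled by a level $j\ge1$, such that:*

*(a) pieces of equal level are disjoint, and a piece that meets one of higher level is contained in it;*

*(b) every finite subset of a component lies in infinitely many pieces;*

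*(c) at most one piece separates two adjacent vertices, and $O(\log(d(x,y)+2))$ pieces separate two vertices $x,y$ of the same component.*

*Proof.* Take $s_1\ge100$ large, and put $D_j=(2s_j)^{3/2}$ and $s_{j+1}=100D_j$. Apply Theorem 2.1 with $\varepsilon=1/2$ and $r=2s_j$. The number of layers does not depend on $j$. Replace each cluster $C$ of layer $c$ by $\{x:B(x,s_j)\subseteq C\}$, and let $\mathcal U_{j,c}$ consist of the resulting nonempty sets. They have diameter at most $D_j$ and mutual distances greater than $s_j$. Every ball of radius $s_j$ lies in a member of some $\mathcal U_{j,c}$.

By the pigeonhole principle, each component has an index $c$ such that every finite subset of it lies in a member of $\mathcal U_{j,c}$ for infinitely many $j$. On each component use the least such $c$, and call the resulting families $\mathcal U_j$.

By recursion on $j$, we enlarge each $K\in\mathcal U_j$ to a level $j$ piece $K^*\subseteq B(K,s_j/10)$. Start with $K_j=K$. For $i=j-1,\dots,1$, obtain $K_i$ from $K_{i+1}$ by adding all sets $B(L^*,s_i/5)$, $L\in\mathcal U_i$, that meet $K_{i+1}$. Put $K^*=K_1$.

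For fixed $i$, the sets $B(L^*,s_i/5)$ are pairwise disjoint and have diameter at most $2D_i$. Since $\sum_{l<i}2D_l\le s_i/10$, we get $K^*\subseteq B(K_i,s_i/10)$ for all $i\le j$. Also, for $i<j$, each set $B(L^*,s_i/5)$ is contained in $K_i$ or disjoint from it. It follows that:

$(\ast)$ if $L^*$ has level $i$ and $K^*$ is another piece of level at least $i$, then $B(L^*,s_i/10)$ is contained in $K^*$ or disjoint from it.

This gives (a), and (b) holds by the choice of $c$. If $L^*$ and $K^*$ in $(\ast)$ both separate $x$ and $y$, then $d(x,y)>s_i/10$. So, with at most one exception, the pieces separating $x$ and $y$ have levels $i$ with $s_i<10\,d(x,y)$. There are at most two on each level, which gives (c). ∎

**Lemma 4.2.** *Let $\delta$ be a Borel $\mathbb R^n$-valued cocycle with $\|\delta\|\le1/4$ on edges. There is a Borel $\mathbb Z^n$-valued cocycle $\delta'$ with $\|\delta'\|\le1$ on edges and $\|\delta'(x,y)-\delta(x,y)\|=O(\log(d(x,y)+2))$.*

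*Proof.* Choose a base point $b_K$ in each piece $K$. Let $K^+$ be the next piece above $K$, that is, the piece of least higher level that contains it. Define $c_K\in[-\frac12,\frac12)^n$ by requiring $\delta(b_{K^+},b_K)+c_K\in\mathbb Z^n$. Put
$$\delta^*(x,y)=\delta(x,y)+\sum_Kc_K\big(\mathbf 1_K(y)-\mathbf 1_K(x)\big).$$
The sum is finite by Lemma 4.1(c).

Let $K_0\subseteq K_1\subseteq\cdots$ be the pieces containing $x$, and let $g(x)\in[0,1)^n$ be the fractional part of $\delta(b_{K_0},x)$. By induction on $r$,
$$\delta(b_{K_r},x)+\sum_{a<r}c_{K_a}\equiv g(x)\pmod{\mathbb Z^n}.$$
Apply this to $x$ and to $y$, stopping at the lowest piece that contains both, and subtract. This gives $\delta^*(x,y)\equiv g(y)-g(x)$.

So $\delta'(x,y)=\delta^*(x,y)-g(y)+g(x)$ is an integer cocycle. On an edge its norm is less than $\frac14+\frac12+1<2$. The error bound follows from Lemma 4.1(c). ∎

### 4.2. Encoding in the shift

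**Lemma 4.3.** *Let $\delta$ be a Borel $\mathbb Z^n$-valued cocycle and let $\ell\ge1$ be an integer. Suppose that the distance from $\delta(x,y)$ to $\ell\Lambda$ tends to infinity uniformly with $d(x,y)$. Then there is a Borel map $f\colon V\to\mathsf{Free}(2^{\mathbb Z^n})$ that sends distinct components to distinct orbits and satisfies $f(y)=\delta(x,y)\cdot f(x)$ within components.*

*Proof.* Assign infinite sets $P_x\subseteq\mathbb N$ to the vertices in a Borel way, so that $P_x\cap P_y$ is finite for $x\ne y$. For instance, embed $V$ in $2^{\mathbb N}$ and take the codes of the initial segments of $x$. Put $v_a=\ell2^ae_1$, and let $f(x)$ be the indicator function of
$$\{\delta(x,y)+v_a:\ d(x,y)<\infty,\ a\in P_y\}.$$
The cocycle identity gives $f(y)=\delta(x,y)\cdot f(x)$.

Suppose that $z\cdot f(x)=f(x')$ for some $z\in\mathbb Z^n$ and $x,x'\in V$. For each $a\in P_{x'}$ we have $f(x')(v_a)=1$. Hence
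$$z+v_a=\delta(x,y)+v_b$$
for some $y$ in the component of $x$ and some $b\in P_y$. Then $\delta(x,y)$ is within $\|z\|$ of $\ell\Lambda$, which leaves finitely many options for $y$. So one $y$ serves infinitely many $a$.

A nonzero vector has at most one representation as $v_a-v_b$. Therefore $z=\delta(x,y)$, and $b=a$ for these $a$. Thus $P_{x'}\cap P_y$ is infinite, and $x'=y$. This shows that distinct components go to distinct orbits. Taking $x'=x$ shows that $f(x)$ has trivial stabilizer. ∎

## 5. Coarse embeddings

*Proof of Theorem 1.2.* Note that $n\ge3$ and $0<\alpha\le1$. We use Proposition 3.1 with $M=1$.

For an integer $1\le t_j\le R_j/2$, let $N_j$ be a Borel maximal set of vertices with pairwise distances greater than $t_j$. Give weight $1$ to the $j$-tests $(x_0,x_1;2t_j)$ with $x_0,x_1\in N_j$, and weight $0$ to all others.

Consider a component that contains a $j$-test. In it, the balls of radius $t_j/2$ around the points of $N_j$ are disjoint, and each has at least $t_j/2$ vertices. So a ball of radius $2R_{j+7}$ contains at most $R_j^{\rho+o(1)}/t_j$ points of $N_j$. The right side of Proposition 3.1(ii) is therefore at most
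$$\Gamma_j\Big(\frac{R_j^{\rho+o(1)}}{t_j}\Big)^2\Big(\frac{2t_j}{R_j}\Big)^n\le R_j^{\eta_j}\Big(\frac{t_j}{R_j^{\alpha}}\Big)^{n-2},$$
where $0\le\eta_j\to0$ does not depend on the choice of $t_j$.

For large $j$, take $t_j=\lfloor R_j^{\alpha-\eta_j}/2\rfloor$. For the other $j$, use zero weights. The displayed bound is then less than $1$, so the resulting cocycle $\delta$ fails no test of weight $1$.

Let $2R_{j+1}<d(u,v)\le2R_{j+2}$ with $j$ large. Choose $x_0,x_1\in N_j$ within distance $t_j$ of $u$ and $v$ respectively. Then $(x_0,x_1;2t_j)$ is a test of weight $1$, and $\|\delta(u,v)-\delta(x_0,x_1)\|\le t_j/2$. Hence
$$\operatorname{dist}(\delta(u,v),\Lambda)\ge t_j=d(u,v)^{\alpha-o(1)}.$$
Round $\delta$ to $\delta'$ by Lemma 4.2. The error is logarithmic, so $\delta'$ satisfies the same lower bound, and $\|\delta'(u,v)\|\le d(u,v)$. Since $0\in\Lambda$, Lemma 4.3 with $\ell=1$ gives the required map.

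For the injective version, choose $r_0$ such that $\delta'(u,v)\ne0$ whenever $d(u,v)>r_0$. Take a Borel coloring $c\colon V\to\{0,\dots,\ell-1\}$ in which distinct vertices at distance at most $r_0$ get different colors. The cocycle
$$\delta''(u,v)=\ell\,\delta'(u,v)+(c(v)-c(u))e_1$$
vanishes only when $u=v$. Its distance to $\ell\Lambda$ is at least $d(u,v)^{\alpha-o(1)}$. By Proposition 3.1(i) and Lemma 4.2, its norm is $o(d(u,v))$, and hence at most $\max\{d(u,v),O_G(1)\}$. Apply Lemma 4.3 to $\delta''$. ∎

## 6. Lower bounds

### 6.1. Topological preliminaries

Divide the coordinates of $\mathbb R^{3(k+1)}$ into $k+1$ triples. Let $Q$ be the set of $x\in[0,1]^{3(k+1)}$ with $\|x\|=1$ and at most one nonzero entry in each triple. This is a connected union of $k$-dimensional faces of the unit cube. Let $\Delta$ be the compact set of pairs $(x,y)\in Q^2$ with disjoint supports. Such pairs satisfy $\|x-y\|=1$.

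Part (a) of the next lemma is the van Kampen–Flores theorem, and we recall its standard proof [Mat03]. A **continuum** is a nonempty compact connected set.

**Lemma 6.1.** *(a) Every continuous $\Psi\colon\Delta\to\mathbb R^{2k}$ with $\Psi(y,x)=-\Psi(x,y)$ has a zero.*

*(b) For every continuous $F\colon Q\to\mathbb R^{2k-1}$, the set $Z=\{(x,y)\in\Delta:F(x)=F(y)\}$ contains a continuum whose first projection has diameter $1$.*

*Proof.* (a) The unit vectors whose triples all sum to zero form a sphere $S^{2k+1}$. Subtract from each triple its median. This is an odd continuous map, and it produces a nonzero vector $z=z^+-z^-$ with at most one positive and one negative entry in each triple. Send $z$ to
$$\Big(\|z^+\|-\|z^-\|,\ \ \|z^+\|\,\|z^-\|\,\Psi\big(z^+/\|z^+\|,\ z^-/\|z^-\|\big)\Big)\in\mathbb R^{2k+1},$$
where the second entry is $0$ if $z^+$ or $z^-$ vanishes. By the Borsuk–Ulam theorem, the composition has a zero. This yields a zero of $\Psi$.

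(b) Let $\iota$ swap the two coordinates. It suffices to find an $\iota$-invariant component of $Z$. Suppose there is none. Since $Z$ is compact, each component then has a clopen neighborhood $U$ in $Z$ with $U\cap\iota U=\varnothing$. Finitely many such sets $U_a$ cover $Z$.

The function $h=\sum_a2^a(\mathbf 1_{U_a}-\mathbf 1_{\iota U_a})$ is continuous, antisymmetric, and nowhere zero on $Z$. Extend it continuously to $\Delta$ and antisymmetrize. Then $(F(x)-F(y),h(x,y))$ contradicts (a). ∎

**Lemma 6.2.** *Let $\rho\ge1$, and let $H_1,H_2,\dots$ be finite connected graphs with $\sup_i\gamma_{H_i}(r)\le r^{\rho+o(1)}$. Then they all embed isometrically into one connected graph $G$ with $\rho_{\rm as}(G)\le\rho$.*

*Proof.* Attach $H_i$ by one vertex to a ray at position $a_i$, where $a_{i+1}-a_i\ge|V(H_i)|+|V(H_{i+1})|$. If a ball of radius $r$ meets several of the $H_i$, then those have at most $2r$ vertices in total. So every such ball has at most $4r+1+\sup_i\gamma_{H_i}(r)$ vertices. ∎

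Below, $R$ and $L\le R$ are powers of $2$. The scaled complex $RQ$ is subdivided into $k$-dimensional lattice cubes of side $L$, which we call **$L$-cells**.

### 6.2. Meshes

*Proof of Theorem 1.3.* If $k\le\rho$, put $L=1$. Otherwise put $\alpha=(k-\rho)/(k-1)$, and let $L$ be the largest power of $2$ not exceeding $R^\alpha/\log R$. For large $R$, let $H_R$ be the union of the edges of the $L$-cells of $RQ$, subdivided into unit edges.

A ball of radius $r$ in $H_R$ has $O(r)$ vertices if $r\le L$, and $O(r^kL^{1-k})$ vertices if $L\le r\le R$. For $k\le\rho$, this is $O(r^\rho)$. For $k>\rho$ and $L\le r\le R$, we have
$$r^kL^{1-k}\le r^\rho(R^\alpha/L)^{k-1}=O(r^\rho\log^{k-1}r).$$
The whole graph has $O(R^kL^{1-k})$ vertices. So Lemma 6.2 combines the graphs $H_R$ into a connected graph $G$ with $\rho_{\rm as}(G)\le\rho$.

Let $f\colon V\to\mathbb R^{2k}$ be Lipschitz. Interpolate its values at the corners of the $L$-cells multilinearly to get a continuous map $F\colon RQ\to\mathbb R^{2k}$. On each cell, $F$ is within $O(L)$ of the value of $f$ at any corner. By Lemma 6.1(a), there are $x,y$ with $F(x)=F(y)$ and $\|x-y\|=R$. Corners $u,v$ of their cells satisfy $d(u,v)\ge R-2L$ and $\|f(u)-f(v)\|=O(L)$. Let $R\to\infty$. ∎

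### 6.3. Interlaced carpets

*Proof of Theorem 1.5(b).* Here $k\ge2$. Put $\beta=k-\rho$ and $\mu=1-\beta+4k^2\beta$. The hypothesis $0<\beta<1/(4k^2+1)$ gives
$$1<\mu<2(1-\beta).\tag{6.1}$$
Let $w_i=2^{(2k)^i}$, and let $p_i$ be the largest power of $2$ not exceeding $w_i^\mu$. Fix $i_0$ such that $4w_i\le p_i<w_{i+1}$ for all $i\ge i_0$.

*The graphs.* Let $I$ be large and put $R=w_I$. For $i_0\le i<I$, a **level $i$ hole** is the open cube of side $p_i-2w_i$ centered in a $p_i$-cell of $RQ$. Any two holes are nested or have disjoint closures. Let $W_i$ be the complement in $RQ$ of the level $i$ holes, and put
$$X_i=W_i\cap W_{i+2}\cap W_{i+4}\cap\cdots,$$
using only indices below $I$. Thus $X_I=X_{I+1}=RQ$, and for $i\le I$ the set $X_i$ is a union of $w_i$-cells. Let $H_I$ be the graph of lattice points and unit lattice edges in $X_{i_0}\cup X_{i_0+1}$.

Because the holes are nested or disjoint, the complement of $X_{i_0}\cup X_{i_0+1}$ is a disjoint union of holes. Their boundaries lie in $X_{i_0}\cup X_{i_0+1}$. Lattice points $u,v\in RQ$ are joined by a lattice path in $RQ$ of length $O(\|u-v\|)$. Since $k\ge2$, every passage through a removed cube can be rerouted along its boundary, at the cost of a constant factor in length. So $H_I$ is connected, and its metric is equivalent to $\|u-v\|$ with constants independent of $I$.

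*Growth.* Let $\theta_i$ be the fraction of the volume of a $p_i$-cell that lies in $W_i\cap W_{i-2}\cap\cdots$, using indices at least $i_0$. It is a product with one factor for each level $l$ involved. That factor is comparable to $w_l/p_l$, and hence to $w_l^{1-\mu}=(w_l/w_{l+2})^\beta$. The product telescopes to
$$\theta_i=w_{i+2}^{-\beta+o(1)}.\tag{6.2}$$

Let $j\in\{i_0,i_0+1\}$ and let $r<R$ be large. Choose $i\equiv j\pmod2$ with $w_i\le r<w_{i+2}$. The number of lattice points of $X_j$ in a ball of radius $r$ is
$$O(r^{k-1}w_i\theta_{i-2})\ \text{ if }r\le p_i,\qquad O(r^k\theta_i)\ \text{ if }r\ge p_i.$$
By (6.2), both quantities are at most $r^{k-\beta+o(1)}$. Boundedly many balls of radius $R/2$ cover $RQ$, so the same estimate holds for $r\ge R$. Lemma 6.2 now combines the graphs $H_I$ into a connected graph $G$ with $\rho_{\rm as}(G)\le\rho$.

*The collision.* Suppose that $f\colon V\to\mathbb R^{2k-1}$ is a coarse embedding. Then $f$ is Lipschitz, and the preimage of a ball of radius $h\ge1$ has $O(h^{2k-1})$ vertices. Extend $f|_{H_I}$ coordinatewise to a Lipschitz map $F$ on $RQ$. All implied constants are independent of $I$. Consider the statement:

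$(\mathrm S_i)$ *There is a continuum $Z\subseteq\{(x,y)\in X_i\times X_{i+1}:F(x)=F(y),\ \|x-y\|=R\}$ whose first projection has diameter at least $w_i$.*

Lemma 6.1(b) gives $(\mathrm S_I)$. We claim that $(\mathrm S_i)$ implies $(\mathrm S_{i-1})$ for $i_1<i\le I$, where $i_1$ does not depend on $I$.

Put $h=p_{i-1}$. The first projection of $Z$ is connected, so it meets $\Omega(w_i/h)$ pairwise disjoint $h$-cells contained in $X_i$. Each of them contains at least $\theta_{i-2}h^k$ vertices of $H_I$. Suppose that the second projection has diameter at most $3h$. Since $F(x)=F(y)$ on $Z$, all these vertices are mapped into one ball of radius $O(h)$. Therefore
$$w_ih^{k-1}\theta_{i-2}=O(h^{2k-1}),\qquad\text{and so}\qquad w_i^{1-\beta+o(1)}=O(p_{i-1}^k)=O(w_i^{\mu/2}).$$
For large $i$, this contradicts (6.1).

So the second projection has diameter greater than $3h$. The range of some coordinate of $y$ on $Z$ then contains an interval $[bh,bh+w_{i-1}]\subset(0,R)$ with $b\in\mathbb Z$. By the cut wire theorem [Nad92, Theorem 5.2], there is a subcontinuum $Z'$ on which this coordinate ranges over exactly that interval. A point with a coordinate in this interval lies in no level $i-1$ hole. Hence the second projection of $Z'$ lies in $W_{i-1}\cap X_{i+1}=X_{i-1}$, and it has diameter at least $w_{i-1}$. Swapping $x$ and $y$ gives $(\mathrm S_{i-1})$.

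Thus $(\mathrm S_{i_1})$ holds for every large $I$. The corners of the $w_i$-cells contained in $X_i$ are vertices of $H_I$. So there are vertices $u,v$ with $d(u,v)\ge R-2w_{i_1+1}$ and $\|f(u)-f(v)\|=O(w_{i_1+1})$. Letting $I\to\infty$ contradicts the choice of $f$. ∎

## 7. Saving one dimension

It remains to prove Theorem 1.5(a). We first embed spaces of small Assouad–Nagata dimension, and then reduce to that case.

### 7.1. Spaces of small Assouad–Nagata dimension

**Proposition 7.1.** *Let $(X,d)$ be a countable metric space, let $q\ge0$ be an integer, and let $\sigma,C_0\ge1$. Suppose that for every $s\ge1$:*

*(a) every ball of radius $s$ has at most $C_0s^\sigma$ points;*

*(b) there is a cover $\mathcal U_s$ of multiplicity at most $q+1$, by sets of diameter at most $C_0s$, such that every ball of radius $s$ lies in a member.*

*If $n>\sigma$ and $n\ge2q+1$, then $X$ coarsely embeds into $\mathbb R^n$.*

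*Proof.* By compactness, it suffices to treat finite $X$, with bounds that depend only on $C_0,\sigma,q,n$. Fix $\theta,\kappa\in(0,1)$ with $\sigma/\theta\le n-2\kappa$, and an integer $\ell$ with $\ell\kappa\ge2n+1$. Put
$$C_2=1+\frac{2(q+1)}{1-2^{1-1/\theta}},\qquad C_3=C_0C_2+2,\qquad C_1=4(q+1)(C_2+C_3).$$
Constants $M$ and $c_1>0$ will be chosen below. After them we choose $T_0$, a large power of $2$. Let $T_{j+1}=T_j^\ell$ and $s_j=T_j^{1/\theta}$.

Take $J$ with $T_J^{n-\kappa}\ge|X|$ and $s_J\ge\operatorname{diam}X$, and put $f_J=0$. We construct maps $f_{J-1},\dots,f_0\colon X\to\mathbb R^n$ such that:

1. $f_j$ is $(C_1T_j/s_j)$-Lipschitz;
2. for each $x$, at most $T_j^{n-\kappa}$ points $y$ satisfy $\|f_j(y)-f_j(x)\|\le T_j$;
3. $\|f_j-f_{j+1}\|\le C_1T_j^{\ell-1}$ everywhere;
4. $\|f_j(x)-f_j(y)\|\ge c_1T_j$ whenever $d(x,y)\ge3s_{j+1}$.

Note that $f_J$ satisfies (1) and (2). Property (3) gives $\|f_0-f_j\|\le c_1T_j/4$. So $f_0$ is Lipschitz, and for every $j$ it keeps points at distance at least $3s_{j+1}$ at least $c_1T_j/2$ apart. This will prove the proposition.

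Given $f_{j+1}$, write $T=T_j$, $s=s_j$, and $A=T^{\ell-1}$. For $U\in\mathcal U_r$, put $h_U(x)=\min\{1,d(x,X\setminus U)/r\}$.

*Spreading.* Let $a$ range over the powers of $2$ in $[T,A]$, and define
$$g=f_{j+1}+\sum_a\ a\sum_{U\in\mathcal U_{a^{1/\theta}}}h_U\,\xi_U,$$
where the $\xi_U$ are independent and uniform in $[0,1]^n$. Then $\|g-f_{j+1}\|\le2(q+1)A$. For large $T_0$, the map $g$ is $(C_2T/s)$-Lipschitz.

Call $y$ **close** to $x$ if $\|g(y)-g(x)\|\le3C_3T$. Such points lie in
$$Y_x=\{y:\|f_{j+1}(y)-f_{j+1}(x)\|\le T_{j+1}\},$$
a set of size at most $T^{\ell(n-\kappa)}$. We claim that, for a suitable constant $M$, some outcome satisfies the following for all $x$:

(i) at most $T^{n-\kappa}$ points are close to $x$;

(ii) there are no points $y_1,\dots,y_M$ close to $x$ such that $x,y_1,\dots,y_M$ have pairwise distances greater than $s_{j+1}$.

Let $S\ni x$ be a finite set, let $y\in Y_x$, and put $r=d(y,S)$. If $r>C_0s$, take the largest $a$ with $C_0a^{1/\theta}<r$. A member $U\in\mathcal U_{a^{1/\theta}}$ that contains $B(y,a^{1/\theta})$ misses $S$ and has $h_U(y)=1$. Thus, given $g|_S$, the point $y$ is close to $x$ with probability at most $(6C_3T/a)^n$. For every $r$, this conditional probability is therefore at most
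$$C\min\{1,(T/r^\theta)^n\}+C(T/A)^n,$$
where $C$ denotes constants independent of $M$ and $T$. If $r>s_{j+1}$, then $a=A$ and the second term alone suffices.

Sum over $y\in Y_x$. By (a) and $\theta n>\sigma$, the first terms total at most $C|S|T^{\sigma/\theta}$. The second terms total at most $CT^{2n-\ell\kappa}\le C/T$.

Now choose $y_1,\dots,y_M$ successively, with $S=\{x,y_1,\dots,y_{i-1}\}$ at step $i$. The $M$th moment of the number of points close to $x$ is at most $(CMT^{\sigma/\theta})^M$. The expected number of tuples violating (ii) is at most $(C/T)^M$. So (i) or (ii) fails at $x$ with probability $O_M(T^{-\kappa M})$.

This event depends only on the variables $\xi_U$ with $U$ meeting $Y_x$, and these sets $U$ have diameter at most $s_{j+1}$. By (a) and (2), it shares variables with at most $C_0T^{3\ell n}$ other such events. Take $M>4\ell n/\kappa$. Theorem 2.2 then proves the claim. Fix such an outcome $g$.

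*General position.* For each nonempty $U\in\mathcal U_s$, pick $x_U\in U$ and $z_U\in\mathbb Z^n$ with $\|Tz_U-g(x_U)\|\le T$. Points $x_U$ with the same $z_U$ are mutually close. By (ii), a maximal subset of them with pairwise distances greater than $s_{j+1}$ has at most $M$ elements. So we can choose colors $c_U\in\{1,\dots,M\}$ such that
$$(z_U,c_U)=(z_{U'},c_{U'})\quad\Longrightarrow\quad d(x_U,x_{U'})\le2s_{j+1}.\tag{7.1}$$

Fix an integer $L>4C_3+2$. Choose points $p(z,c)\in z+[0,1]^n$, for $z\in\mathbb Z^n$ and $1\le c\le M$, with $p(z+Lz',c)=p(z,c)+Lz'$. Choose them so that the coordinates of the points with $z\in\{0,\dots,L-1\}^n$ are algebraically independent.

Any set of at most $n+1$ of these points with diameter at most $4C_3+1$ is affinely independent. There are finitely many such sets up to translation. Since $2q+2\le n+1$, there is a constant $c_1>0$ with the following property: two disjoint sets of at most $q+1$ of these points, each of diameter at most $2C_3$, have convex hulls at distance at least $c_1$.

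Put $p_U=p(z_U,c_U)$ and $\varphi_U=h_U/\sum_{U'\in\mathcal U_s}h_{U'}$, where the denominator is at least $1$. Define
$$f_j=T\sum_{U\in\mathcal U_s}\varphi_U\,p_U.$$
For $x\in U$ we have $\|Tp_U-g(x)\|\le C_3T$. Hence $\|f_j-g\|\le C_3T$. This gives (3), and together with (i) it gives (2).

If $d(x,y)\le s$, property (1) follows from
$$\sum_U|\varphi_U(x)-\varphi_U(y)|\le4(q+1)\,d(x,y)/s,$$
since every $U$ containing $x$ or $y$ has $\|Tp_U-g(x)\|\le(C_2+C_3)T$. If $d(x,y)>s$, it follows from $\|f_j-g\|\le C_3T$ and the Lipschitz bound on $g$.

Finally, let $d(x,y)\ge3s_{j+1}$. By (7.1), the sets $\{p_U:x\in U\}$ and $\{p_U:y\in U\}$ are disjoint. The choice of $c_1$ gives (4). ∎

### 7.2. Maps with small connected fibers

**Lemma 7.2.** *Let $q=k-1\ge1$, $q\le\rho<k$, and $\sigma>q/(k-\rho)$. Let $G$ be connected with $\rho_{\rm as}(G)\le\rho$. Then there are a contraction $u\colon V\to\mathbb R^q$ and a constant $C$ such that, for all $t\ge1$, every connected vertex set $H$ with $\operatorname{diam}u(H)\le t$ has at most $Ct^\sigma$ vertices.*

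*Proof.* Choose $\eta>0$ with $q\le\sigma(k-\rho-\eta)$, and an integer $M\ge(\rho+2)/\eta$. Put $\zeta=\rho-q+\eta>0$. Apply Proposition 3.1 in dimension $q$ with the weights $\omega_j(\tau)=t^{-qM}$. Let $u(x)=\delta(o,x)$ for a fixed vertex $o$.

The right side of Proposition 3.1(ii) is at most $R_j^{\rho+1+(\rho-q)M+o(1)}$. So for large $j$, at most $(t^qR_j^\zeta)^M$ failed $j$-tests have a given root and a given value of $t$.

It suffices to consider integer $t$. Let $F_j$ be the largest size of a set $Y$ that lies in a ball of radius $R_{j+2}$ and has $\operatorname{diam}u(Y)\le t$. We show by induction on $j$ that
$$F_j\le Ct^qR_j^\zeta,$$
with $C\ge2$ independent of $j$ and $t$.

If $j$ is bounded or $R_j<t$, this follows from $F_j\le\gamma_G(R_{j+2})=O(R_j^{\rho+\eta})$. If $j$ is large and $F_j\le2MF_{j-1}$, it follows from the induction hypothesis, because $R_j^\zeta\ge2MR_{j-1}^\zeta$.

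In the remaining case, take $Y$ with $|Y|=F_j>2MF_{j-1}$ and fix $x_0\in Y$. A ball of radius $R_{j+1}$ contains at most $F_{j-1}$ points of $Y$. So there are at least $(|Y|/2)^M$ tests $(x_0,\dots,x_M;t)$ with all points in $Y$. All of them are failed, since $0\in\Lambda$. Hence $|Y|\le2t^qR_j^\zeta$, which completes the induction.

A connected set of $h$ vertices lies in a ball of radius $h$. If its image has diameter at most $t$, we get $h=O(t^qh^\zeta)$. Since $1-\zeta=k-\rho-\eta$, this gives $h=O(t^\sigma)$. An infinite connected set has arbitrarily large finite connected subsets, so none can have an image of bounded diameter. ∎

*Proof of Theorem 1.5(a).* Put $q=k-1$ and $n=2k-1$. The hypothesis says that $q/(k-\rho)<n$. Choose $\sigma$ strictly between these two numbers, and take $u$ from Lemma 7.2. For distinct vertices $x,y$, define
$$d'(x,y)=1+\inf\{\operatorname{diam}u(P):P\text{ is a path from }x\text{ to }y\}.$$
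This is a metric, and $d'\le2d$.

The $d'$-ball of radius $s\ge1$ around $x$ lies in the component of $x$ in the subgraph induced on $u^{-1}(B(u(x),s))$. That component has $O(s^\sigma)$ vertices. So $d'$ satisfies condition (a) of Proposition 7.1, and $d=O((d')^\sigma)$.

The space $\mathbb R^q$ has a cover of multiplicity at most $q+1$, by sets of diameter $O(s)$, such that every ball of radius $s$ lies in a member. Take the components of the subgraphs induced on the preimages of these sets. They form a cover that satisfies condition (b) for $d'$.

Proposition 7.1 now gives a coarse embedding of $(V,d')$ into $\mathbb R^{2k-1}$. Since $d'\le2d$ and $d=O((d')^\sigma)$, it is also a coarse embedding of $G$. Rounding the coordinates gives one into $\mathbb Z^{2k-1}$. ∎
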